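\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{sit}[thm]{}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Log-canonical forms on varieties with a group action}
\author{Claude}
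\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flenner and Zaidenberg computed the logarithmic and the $L^2$ pluricanonical forms of a non-negatively graded normal algebra in terms of degrees. We extend their formula to every action of a connected reductive group on a normal affine variety. The degree is replaced by a shifted highest weight, the half-line by the moment cone, and the complement of the vertex set by the union of the orbits of maximal rank. This open set cannot be improved. We also prove versions for arbitrary normal varieties, for all covariant tensors, and for non-reductive groups. Criteria for log canonical, log terminal, rational and Du Bois singularities follow.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Consider a normal affine variety $V=\Spec A$ with a reduced divisor $D$, and a resolution $\pi:V'\to V$ for which $D':=\pi^{-1}(D\cup\Sing V)_{\rm red}$ has simple normal crossings (SNC). Flenner and Zaidenberg \cite{FZ} studied the sheaves
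$$
\cL^m_{V,D}=\pi_*\cO_{V'}(mK_{V'}+mD'),\qquad
\cL^{2,m}_{V,D}=\pi_*\cO_{V'}(mK_{V'}+(m-1)D'),
$$
which detect log canonical, log terminal and rational singularities. Their main theorem \cite[2.10]{FZ} determines the modules of sections $L^m_{A,D}$ and $L^{2,m}_{A,D}$ when $A$ is non-negatively graded and $D$ is homogeneous and contains the divisorial part of $V(A_+)$. These modules consist of the sections over $V\setminus V(A_+)$ of degree $\ge 0$, resp.\ $>0$.

Our aim is to remove the restrictions on the grading, on the group and on the variety. Let a connected reductive group $G$ act on $V$ in any way. Denote by $C$ the cone spanned by the highest weights of $A$, by $C^\circ$ its relative interior, and by $V^*$ the union of the orbits of maximal rank. Let $\kappa$ be the sum of the roots in the unipotent radical of the parabolic subgroup that stabilizes a general Borel orbit. We prove: {\em if $D$ is $G$-stable and contains the divisorial part of $V\setminus V^*$, then}
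$$
L^m_{A,D}=\bigoplus_{\lambda+m\kappa\in C}H^0(V^*,\cL^m_{V,D})_{(\lambda)},
\qquad
L^{2,m}_{A,D}=\bigoplus_{\lambda+m\kappa\in C^\circ}H^0(V^*,\cL^{2,m}_{V,D})_{(\lambda)};
$$
see \ref{main}. The subscript denotes the isotypic component of highest weight $\lambda$. The theorem of \cite{FZ} is the case $G=\C^*$, $C=\Q_{\ge0}$, $\kappa=0$. Replacing $V^*$ by a smaller stable open set gives either the same module of sections or a false formula, see \ref{optimal}. For a single weight, however, the semistable set of one chamber is enough.

On a normal $G$-variety $X$ which need not be affine, the role of the cone is taken over by the central valuations of Knop \cite{Kn1}. In this form the result holds for all covariant tensors, such as $p$-forms and symmetric differentials: {\em a tensor with $G$-stable polar set is logarithmic on $X$ if and only if it is logarithmic on $X^*$ and along the central valuations centered on $X$}; see \ref{general} and \ref{generalcor}. For an arbitrary connected algebraic group we obtain a criterion of Hilbert--Mumford type, in terms of the degrees of a form on slices, see \ref{slices}.

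As an application, let $\Delta$ be a stable boundary on $V$ such that a multiple $m(K_V+\Delta)$ is generated by a form of character $m\chi$. Then $(V,\Delta)$ is log canonical if and only if it is so on $V^*$ and $\chi+\kappa\in C$. If only the last condition fails, the components of the non-lc locus correspond bijectively to the facets of $C$ whose inequalities are violated, see \ref{facets}. The Flenner--Watanabe criterion for rational singularities extends in the same way, see \ref{criteria}.

That criterion \cite{Fl, Wa} is the origin of the subject; a variant suited to multigraded rings is given in \cite{KSSW}. For tori of higher rank, Liendo and S\"u\ss\ \cite{LS} characterized rational singularities by the cohomology of polyhedral divisors and gave a partial criterion for log terminality. For non-commutative groups, log terminal and log canonical singularities were studied for spherical varieties \cite{AB} and for horospherical varieties of complexity one \cite{LT, La}. In our formulas the complexity is arbitrary and no $\Q$-Cartier condition is imposed. The weight $\kappa$ is familiar from the canonical divisor of a spherical variety \cite{Br}. The passage to a semistable set is analogous to the quantization theorem \cite{Te}. Our two main tools are borrowed: the twisting of valuations by coweights, as used for instance in \cite{Li}, and the local structure theorem \cite{BLV, Kn2}.

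Section 1 describes logarithmic tensors by valuations and settles the case of a torus. Sections 2.1--2.3 treat reductive groups, Section 2.4 arbitrary groups, and Section 2.5 the applications to singularities.

All varieties are irreducible and defined over $\C$. All algebraic groups acting on them are connected, and $m\ge1$.

\section{Logarithmic tensors and valuations}

\subsection{The order of a tensor}

\begin{nota}\label{val}
Let $K$ be a function field of transcendence degree $n$. By a {\em valuation} we mean one of the form $v=c\cdot\ord_E$, where $c\in\Q_{\ge0}$ and $E$ is a prime divisor on a smooth model of $K$. We write $v_E$ if $c=1$. By Zariski's lemma \cite[2.45]{KM} these are the $\Q$-valued valuations of $K/\C$ whose residue field has transcendence degree $\ge n-1$. In particular the class is stable under restriction to subfields.

A {\em tensor} is an element $\tau$ of some $\Omega_K^{\otimes k}$. We regard $p$-forms and $m$-canonical forms as tensors. Expand $\tau$ in a basis of $\Omega(\log E)^{\otimes k}$ at the generic point of $E$, and let $v(\tau)$ be the least value of a coefficient. Then
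$$
v(\tau\otimes\tau')=v(\tau)+v(\tau'),\qquad v(df)\ge v(f),
$$
and $v(\eta)=c\,(\ord_E\eta+m)$ for an $m$-canonical form $\eta$.

Elements $x_1,\dots,x_r\in K^*$ are {\em $v$-independent} if
$v(\sum c_ax^a)=\min\{v(x^a):c_a\neq0\}$
for all Laurent polynomials over $\C$. This says that their initial forms are algebraically independent in the graded ring of $v$. That ring is $\C(E)[t,t^{-1}]$, or $K$ if $v$ is trivial. Hence every independent family extends to one with $n$ members.
\end{nota}

\begin{lem}\label{basis}
If $x_1,\dots,x_n$ are $v$-independent, then $v(\tau)$ is the least value of a coefficient of $\tau$ with respect to the tensor products of the forms $dx_i/x_i$.
\end{lem}

\begin{proof}
We may assume that $v$ is non-trivial. After a monomial substitution from $\GL_n(\Z)$ we have $v(x_2)=\dots=v(x_n)=0$. The residues of $x_2,\dots,x_n$ then form a transcendence basis of $\C(E)$, and so $v(x_1)\ne0$. Thus the $dx_i/x_i$ with $i\ge2$ restrict to a basis of $\Omega_{\C(E)}$, while $dx_1/x_1$ has a non-zero residue. Together they form a basis of $\Omega(\log E)$.
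\end{proof}

\subsection{Logarithmic tensors on singular varieties}

\begin{defi}
Let $X$ be a normal variety with function field $K$. Centers of valuations are regarded as closed subvarieties. For a tensor $\tau$, let $\Sigma(\tau)\subseteq X$ be the union of the centers of the valuations with $v(\tau)<0$. For an $m$-canonical form $\eta$, let $\Sigma^2(\eta)$ be the union of the centers of the non-trivial valuations with $v(\eta)\le0$. We say that $\tau$ is {\em logarithmic} on an open set $W$ if $W\cap\Sigma(\tau)=\emptyset$, and that $\eta$ is $L^2$ on $W$ if $W\cap\Sigma^2(\eta)=\emptyset$.
\end{defi}

\begin{lem}\label{res}
Let $\pi:X'\to X$ be a resolution and $D'=\sum E_i$ an SNC divisor outside of which $\tau$, resp.\ $\eta$, is regular. Then
$$
\Sigma(\tau)=\bigcup_{v_{E_i}(\tau)<0}\pi(E_i),\qquad
\Sigma^2(\eta)=\bigcup_{v_{E_i}(\eta)\le0}\pi(E_i).
$$
\end{lem}

\begin{proof}
The inclusions `$\supseteq$' are clear. For the converse, remove the right hand side from $X$ and let $v$ be centered on $X$, hence on $X'$. Now $\tau$ is a section of $\Omega_{X'}(\log D')^{\otimes k}$. The local generators $dx_i/x_i$ and $dx_j$ have value $\ge0$, so $v(\tau)\ge0$.

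In the second case $\eta$ is locally the product of a logarithmic form and an equation of $D'$. Hence $v(\eta)>0$ if the center of $v$ lies in $D'$. Otherwise $\eta$ is regular along the divisor defining $v$, and $v(\eta)\ge cm>0$.
\end{proof}

It follows that the sections of $\cL^m_{X,D}$, resp.\ $\cL^{2,m}_{X,D}$, over an open set $W$ are the $m$-canonical forms that are regular on $W\setminus(D\cup\Sing X)$ and logarithmic, resp.\ $L^2$, on $W$.

\begin{sit}\label{adm}
Let an algebraic group $G$ act on $X$. We call a tensor {\em admissible} if it is regular on some non-empty smooth $G$-stable open subset. In this case we can use an equivariant resolution \cite[Ch.~3]{Ko} in \ref{res}, with all $E_i$ stable. Therefore:
\begin{enumerate}
\item[(a)] The sets $\Sigma(\tau)$ and $\Sigma^2(\eta)$ are closed and $G$-stable. Whether they are empty can be tested on $G$-invariant valuations.
\item[(b)] If $G$ is linear, then $G\tau$ spans a finite dimensional rational $G$-module $M_\tau$. By (a) we have $\Sigma(\sigma)\subseteq\Sigma(\tau)$ for all $\sigma\in M_\tau$, and likewise for $\Sigma^2$.
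\end{enumerate}
\end{sit}

\subsection{Torus actions}

\begin{nota}\label{adapted}
Let a torus $T$ act on a normal affine variety $Z=\Spec R$ with function field $K$. Fix non-zero homogeneous generators $f_1,\dots,f_s$ of $R$, of weights $\lambda_1,\dots,\lambda_s$. These weights generate a lattice $\Xi$ and a cone $C\subseteq\Xi_\Q$, with interior $C^\circ$ and dual cone $C^\vee$. For $I\subseteq\{1,\dots,s\}$ let $C_I$ be the cone spanned by the $\lambda_i$ with $i\in I$, and put $f_I=\prod_{i\in I}f_i$. The semistable set of $\nu\in C$ is
$$
Z(\nu):=\bigcup_{k\ge1,\ f\in R_{k\nu}}Z_f=\bigcup_{\nu\in C_I}Z_{f_I}.
$$
We call $\nu$ {\em adapted} to $\mu\in C$ if every $C_I$ containing $\nu$ has full dimension and contains $\mu$. Then $\nu\in C^\circ$. As there are only finitely many cones $C_I$, a general point of $C$ close to $\mu$ is adapted to $\mu$.
\end{nota}

\begin{sit}\label{twist}
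The homogeneous elements of $K$ span a Laurent polynomial ring over $K^T$ with field of fractions $K$. A $T$-invariant valuation $w$ satisfies $w(\sum g_\lambda)=\min w(g_\lambda)$ on this ring. For $\xi\in\Hom(\Xi,\Q)$ its {\em twist} is the Gauss valuation
$$
w_\xi\Big(\sum g_\lambda\Big):=\min_\lambda\big(w(g_\lambda)+\pair{\xi}{\lambda}\big).
$$
The initial form of an element of $R$ with respect to $w$ is a sum of initial forms of homogeneous elements. Hence there are homogeneous $w$-independent elements $x_1,\dots,x_n$. Sorting a Laurent polynomial in the $x_i$ by weights shows that they are also $w_\xi$-independent. So $w_\xi$ is a valuation in the sense of \ref{val}.

The forms $dx_i/x_i$ are $T$-invariant. The coefficients of a tensor $\tau_\mu$ of weight $\mu$ are therefore functions of weight $\mu$, and \ref{basis} gives
\begin{equation}\label{eqtwist}
w_\xi\Big(\sum\tau_\mu\Big)=\min_\mu\big(w(\tau_\mu)+\pair{\xi}{\mu}\big).
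\end{equation}
We write $v_\xi$ for the twist of the trivial valuation. It is centered on $Z$ if and only if $\xi\in C^\vee$.
\end{sit}

\begin{prop}\label{torus}
Let $\tau\neq0$ be a homogeneous tensor of weight $\mu$. If $\tau$ is logarithmic on $Z$, then $\mu\in C$. Conversely, if $\mu\in C$ and $\tau$ is logarithmic on $Z(\nu)$ for some $\nu$ adapted to $\mu$, then $\tau$ is logarithmic on $Z$.

For $m$-canonical forms the same holds with `$L^2$' and $C^\circ$ in place of `logarithmic' and $C$.
\end{prop}

\begin{proof}
The conditions on $\mu$ are necessary since $v_\xi(\tau)=\pair{\xi}{\mu}$ for all $\xi\in C^\vee$.

For the converse it suffices by \ref{adm} to consider a non-trivial invariant valuation $w$ centered on $Z$. The twist $w_\xi$ is centered on $Z$ exactly for $\xi$ in the polyhedron
$$
\Pi:=\{\xi: w(f_i)+\pair{\xi}{\lambda_i}\ge0\ \mbox{ for all } i\},
$$
which contains $0$. As $\nu\in C$, the function $\pair{\cdot}{\nu}$ is bounded below on $\Pi$. Choose a rational point $\xi$ where it is minimal, and let $I:=\{i:w_\xi(f_i)=0\}$. By Farkas' lemma $\nu\in C_I$.

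This has two consequences. First, $w_\xi$ is centered on $Z_{f_I}\subseteq Z(\nu)$. Second, $\mu\in C_I$, and since $\pair{\xi}{\lambda_i}=-w(f_i)\le0$ for $i\in I$, we get $\pair{\xi}{\mu}\le0$. By (\ref{eqtwist}),
$$
w(\tau)=w_\xi(\tau)-\pair{\xi}{\mu}\ge w_\xi(\tau)\ge0 .
$$
In the $L^2$ case the last inequality is strict unless $w_\xi$ is trivial. If it is trivial, then $w=v_{-\xi}$ with $0\ne-\xi\in C^\vee$, and $w(\tau)>0$ because $\mu\in C^\circ$.
\end{proof}

\begin{cor}\label{rankone}
Let $\C^*$ act non-trivially on $Z$ with fixed point set $F$, and let $\tau$ be an admissible tensor with $\emptyset\ne\Sigma(\tau)\subseteq F$. After inverting the action if necessary, the following hold.
\begin{enumerate}
\item[(a)] $R$ is non-negatively graded and $\Sigma(\tau)=F$. The valuation $v$ given by the lowest degree has center $F$ and satisfies $v(\tau)<0$.
\item[(b)] Every admissible tensor $\sigma$ with $\Sigma(\sigma)\subseteq F$ and $v(\sigma)\ge0$ is logarithmic on $Z$.
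\end{enumerate}
If instead $\emptyset\ne\Sigma^2(\eta)\subseteq F$ for an admissible $m$-canonical form $\eta$, the same holds with $\Sigma^2(\eta)=F$ and $v(\eta)\le0$ in {\rm (a)}.
\end{cor}

\begin{proof}
An adapted weight $\nu$ is non-zero, so $Z(\nu)\cap F=\emptyset$. By \ref{adm}~(b) and \ref{torus}, the homogeneous components of $\tau$ with degree in $C$ are logarithmic on $Z$. Hence some component has its degree outside $C$. Thus we may assume that $C=\Q_{\ge0}$, and then $v(\tau)<0$ by (\ref{eqtwist}). The center of $v$ is $V(R_+)=F$, so $F\subseteq\Sigma(\tau)$. Part (b) follows by applying \ref{torus} to the components of $\sigma$. For $\eta$ one argues with $C^\circ$ in place of $C$.
\end{proof}

\section{Logarithmic $m$-canonical forms on $G$-varieties}

\subsection{Weights and local structure}

\begin{nota}
Except in Section 2.4, $G$ is a reductive group with Lie algebra $\fg$ and Borel subgroup $B=TU$. Let $X$ be a normal $G$-variety with function field $K$. For any $G$-variety $Y$, the weights of the rational $B$-eigenfunctions form a lattice $\Xi(Y)$. Its rank is the {\em rank} $\rk Y$. We put
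$$
X^*:=\{x\in X:\rk Gx=\rk X\}.
$$
For a torus, the rank of an orbit is its dimension.
\end{nota}

\begin{sit}\label{lst}
We use the local structure theorem in the following form, see \cite{BLV}, \cite[\S2]{Kn2} and \cite[\S4]{Ti}.
\begin{enumerate}
\item[(a)] {\em Let $s\ne0$ be a $B$-eigensection, of weight $\nu$, of a $G$-linearized line bundle on a stable open subset of $X$, and let $X_s=\{s\ne0\}$. Let $Q=Q_u\rtimes H$ be the parabolic subgroup stabilizing $\C s$, with Levi subgroup $H\supseteq T$. Then $X_s$ contains a closed $H$-stable subvariety $S$ such that $Q_u\times S\to X_s$ is an isomorphism.}
\item[(b)] {\em Given a closed $G$-stable subvariety $Y$, one can choose $s$ such that $X_s$ is affine and meets $Y$, and $[H,H]$ acts trivially on $S\cap Y$. For $Y=X$, every such choice gives the same group $Q=P$, the stabilizer of a general $B$-orbit.}
\end{enumerate}
In (a), the roots of $Q_u$ are those with $\pair{\alpha^\vee}{\nu}>0$.

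In (b), the lattice $\Xi(Y)$ is generated by the $T$-weights of $\C[S\cap Y]$. The eigenvectors lift to $H$-eigenvectors in $\C[S]$, hence to $B$-eigenfunctions on $X_s$. Consequently $\Xi(Y)\subseteq\Xi(X)$. Restricting these functions to nearby orbits shows that $X^*$ is open and non-empty, and that $Y$ meets $X^*$ if and only if $\rk Y=\rk X$.

We denote by $\kappa$ the sum of the roots of $P_u$. A weight in $\Xi(X)_\Q$ is called {\em regular} if it is positive on $\alpha^\vee$ for all roots $\alpha$ of $P_u$. Recall that $\pair{\alpha^\vee}{\kappa}>0$ for these roots.
\end{sit}

\begin{sit}\label{bar}
Take a chart $X_s\cong P_u\times S$ as in \ref{lst}~(b) with $Y=X$, so that $\C(S)=K^U$. An $m$-canonical $B$-eigenform $\eta$ of weight $\lambda$ is the product of the $m$-th power of an invariant volume form on $P_u$ and an $m$-canonical form $\bar\eta$ of $K^U$. Up to a constant, $\bar\eta$ is the contraction of $\eta$ with $e^{\otimes m}$, where $e=\bigwedge_\alpha e_\alpha$ is the product of the root vectors of $P_u$, viewed as vector fields. Thus $\bar\eta$ does not depend on the chart, and it is homogeneous of weight
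$$
\mu:=\lambda+m\kappa\in\Xi(X).
$$
If $\eta$ is admissible, then $\lambda$ is dominant and so $\mu$ is regular.
\end{sit}

\begin{lem}\label{key}
Let $v$ be a $G$-invariant valuation and $w$ its restriction to $K^U$. Then $v(\eta)=w(\bar\eta)$. If $v$ is non-trivial, then so is $w$.
\end{lem}

\begin{proof}
Let $t\ne0$ be a section of a linearized line bundle on a stable open set. The map $g\mapsto v(gt/t)$ is a homomorphism $G\to\Q$. Its image is finite because $Gt$ spans a finite dimensional space, so it is zero. For $\zeta\in\fg$ the section $\zeta t$ lies in this span, whence $v(\zeta t/t)\ge0$. By Sumihiro's theorem \cite{Su} every $\phi\in K^*$ is a quotient of two such sections. Thus $v(\zeta\phi/\phi)\ge0$, and by \ref{basis} contraction with $\zeta$ does not decrease the value of a form.

For each root $\beta$ of $P_u$ put $h_\beta:=e_{-\beta}s/s$. We have just seen that $v(h_\beta)\ge0$. For a root $\alpha$ of $P_u$ we have
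$$
e_\alpha h_\beta=[e_\alpha,e_{-\beta}]s/s .
$$
This is a non-zero constant if $\alpha=\beta$. It vanishes if $\alpha\ne\beta$ and the height of $\alpha$ is at least that of $\beta$. Hence $\det(e_\alpha h_\beta)\in\C^*$.

Choose a maximal $w$-independent family $(y_i)$ in $K^U$ and put
$$
\sigma:=\bigwedge_i dy_i/y_i,\qquad \theta:=\Big(\bigwedge_\beta dh_\beta\Big)\wedge\sigma .
$$
The $y_i$ belong to a maximal $v$-independent family, so $v(\sigma)=0$ by \ref{basis}. As $e_\alpha y_i=0$, the contraction of $\theta$ with $e$ is a non-zero constant multiple of $\sigma$. Therefore $0\le v(\theta)\le v(\sigma)=0$. Write $\bar\eta=g\,\sigma^{\otimes m}$ with $g\in K^U$. Then $\eta=g\,\theta^{\otimes m}$ up to a constant, and so $v(\eta)=w(g)=w(\bar\eta)$.

Finally, suppose that $w$ is trivial and $v$ is not. Then $\theta$ is a form of top degree which is regular along the divisor defining $v$. This gives $v(\theta)>0$, a contradiction.
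\end{proof}

\subsection{Characterizing log canonical forms by highest weights}

\begin{nota}\label{affine}
Let $V=\Spec A$ be a normal affine $G$-variety. The algebra $R:=A^U$ is normal and finitely generated, and its field of fractions is $K^U$. We apply \ref{adapted} to the $T$-variety $Z:=\Spec R$. Thus $\Xi=\Xi(V)$, and $C$ is the {\em moment cone} of $V$. For $\nu\in C$ put
$$
V(\nu):=\bigcup_{k\ge1,\ f\in R_{k\nu}}G\cdot V_f=\bigcup_{\nu\in C_I}G\cdot V_{f_I}.
$$
If $f_I(x)\ne0$, then $\lambda_i\in\Xi(Gx)$ for all $i\in I$. Hence $V(\nu)\subseteq V^*$ whenever $\nu$ is adapted to some weight.
\end{nota}

\begin{thm}\label{main}
Let $\eta$ be an admissible $m$-canonical $B$-eigenform of weight $\lambda$ on $V$, and let $\mu=\lambda+m\kappa$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\eta$ is logarithmic on $V$.
\item[(ii)] $\mu\in C$, and $\eta$ is logarithmic on $V^*$.
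\item[(iii)] $\mu\in C$, and $\eta$ is logarithmic on $V(\nu)$ for some $\nu$ adapted to $\mu$.
\item[(iv)] $\bar\eta$ is logarithmic on $Z$.
\end{enumerate}
The same holds with `$L^2$' and $C^\circ$ in place of `logarithmic' and $C$. In particular, if $D$ is a $G$-stable reduced divisor containing the divisorial part of $V\setminus V^*$, then
\begin{equation}\label{eqmain}
\begin{aligned}
L^m_{A,D}&=\bigoplus_{\lambda+m\kappa\in C}H^0(V^*,\cL^m_{V,D})_{(\lambda)},\\
L^{2,m}_{A,D}&=\bigoplus_{\lambda+m\kappa\in C^\circ}H^0(V^*,\cL^{2,m}_{V,D})_{(\lambda)}.
\end{aligned}
\end{equation}
\end{thm}

We first compare $\eta$ and $\bar\eta$ on the open sets where $V\to Z$ is a trivial bundle.

\begin{lem}\label{chart}
The weights in $C^\circ$ are regular. If $f\in R$ is homogeneous of regular weight, then $\eta$ is logarithmic (resp.\ $L^2$) on $V_f$ if and only if $\bar\eta$ is so on $Z_f$.
\end{lem}

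\begin{proof}
Apply \ref{lst}~(a) to a homogeneous $f\in R$ whose weight is regular or lies in $C^\circ$. We claim that the coroots of $H$ vanish on $\Xi$. In the first case they are coroots of the Levi subgroup of $P$, and the claim follows from \ref{lst}~(b). In the second case a positive coroot of $H$ is non-negative on $C$ and vanishes at an interior point.

The highest weights of the $H$-module $\C[S]$ lie in $\Xi$, so $[H,H]$ acts trivially on $S$. Hence $Q=P$, which proves the first assertion. Moreover $\C[S]=(A_f)^U=R_f$, so $V_f\cong P_u\times Z_f$. The second assertion follows by applying \ref{res} to a resolution of $Z_f$ and to its product with $P_u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i)$\Rightarrow$(ii). Suppose that $\mu\notin C$. The segment from a point of $C^\circ$ to $\mu$ meets the boundary of $C$ in a point $\nu$. Both ends of the segment are regular, and so $\nu$ is regular. Choose $0\ne\xi\in C^\vee$ vanishing at $\nu$, and $0\ne f\in R_{k\nu}$ with $k\ge1$. Then $v_\xi$ is centered on $Z_f$, and $v_\xi(\bar\eta)=\pair{\xi}{\mu}<0$. By \ref{chart} this contradicts (i). If we only assume $\mu\notin C^\circ$, the same construction gives $v_\xi(\bar\eta)\le0$, which settles the $L^2$ case.

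The remaining implications have the same proof in both cases.

(ii)$\Rightarrow$(iii) holds since adapted weights exist and $V(\nu)\subseteq V^*$.

(iii)$\Rightarrow$(iv). As $\nu\in C^\circ$, by \ref{chart} the form $\bar\eta$ is logarithmic on $Z(\nu)$. Now apply \ref{torus}.

(iv)$\Rightarrow$(i). By \ref{adm} it suffices to test a non-trivial $G$-invariant valuation $v$ centered on $V$. By \ref{key} its restriction $w$ is a non-trivial valuation centered on $Z$, and $v(\eta)=w(\bar\eta)$.

To deduce (\ref{eqmain}), note that $H^0(V^*,\cL^m_{V,D})$ is a rational $G$-module containing $L^m_{A,D}$ as a submodule. Its elements are admissible. They are regular on $V\setminus(D\cup\Sing V)$, because the complement of $V^*$ in this smooth variety has codimension $\ge2$. Thus a highest weight vector lies in $L^m_{A,D}$ if and only if it is logarithmic on $V$, that is, if and only if $\lambda+m\kappa\in C$. The second formula follows in the same way.
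\end{proof}

The set $V^*$ in (\ref{eqmain}) is optimal, for every $V$, $D$ and $m$.

\begin{prop}\label{optimal}
Let $\cL$ be one of $\cL^m_{V,D}$, $\cL^{2,m}_{V,D}$, and let $W\subseteq V^*$ be a non-empty stable open subset. If the formula for $\cL$ in {\rm (\ref{eqmain})} remains true with $W$ in place of $V^*$, then $H^0(W,\cL)=H^0(V^*,\cL)$.
\end{prop}

\begin{proof}
Let $\eta\in H^0(W,\cL)$ be a highest weight vector of weight $\lambda$. The set of points near which $\eta$ is not a section of $\cL$ is $G$-stable. Indeed, it is the union of $\Sigma(\eta)$, resp.\ $\Sigma^2(\eta)$, and of some divisorial components of $V\setminus W$.

For $x\in V^*$ the moment cone of $\overline{Gx}$ is a subcone of $C$ of full dimension. So there is an $f\in R$ of weight $\nu\in C^\circ$ such that $V_f$ meets $Gx$. For $j\gg0$ we have $\lambda+j\nu+m\kappa\in C^\circ$, and by assumption $f^j\eta\in H^0(V,\cL)$. Hence $\eta$ is a section of $\cL$ on $V_f$, and therefore near $x$.
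\end{proof}

\subsection{Arbitrary $G$-varieties and arbitrary tensors}

A valuation $v$ is {\em central} if it is $G$-invariant and trivial on $K^B$, see \cite{Kn1}. Its value on a $B$-eigenfunction depends only on the weight $\mu$ and is denoted by $\pair{v}{\mu}$. By \ref{key} and \ref{twist},
\begin{equation}\label{eqcentral}
v(\eta)=\pair{v}{\lambda+m\kappa}
\end{equation}
for every $m$-canonical $B$-eigenform $\eta$ of weight $\lambda$.

\begin{thm}\label{general}
Let $\tau$ be an admissible tensor on a normal $G$-variety $X$, and let $Y$ be an irreducible component of $\Sigma(\tau)$ disjoint from $X^*$. Then $\rk Y=\rk X-1$, and $Y$ is the center of a central valuation $v$ with $v(\tau)<0$.

For an admissible $m$-canonical form $\tau$ the same holds for the components of $\Sigma^2(\tau)$ disjoint from $X^*$, with $v(\tau)\le0$.
\end{thm}

\begin{proof}
We treat both cases together. Remove the other components from $X$, and choose a chart $X_s\cong Q_u\times S$ for $Y$ as in \ref{lst}~(b). Let $\Xi_S$ be the lattice generated by the $T$-weights of $\C[S]$. Then $\Xi(Y)\subseteq\Xi(X)\subseteq\Xi_S$, and $\rk Y<\rk X$.

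We let a one-parameter subgroup $\xi$ of $T$ act on $Q_u\times S$ through the second factor only. The trace of any $G$-stable set on $X_s$ is stable under this action, so admissible tensors remain admissible. If $\xi$ vanishes on $\Xi(Y)$, it fixes $Y\cap X_s$ pointwise. By \ref{rankone} it then cannot take both signs on the weights of $\C[S]$. Hence the images of these weights in $(\Xi_S/\Xi(Y))_\Q$ lie on one ray. This proves that $\rk Y=\rk X-1$.

Choose $\xi$ vanishing on $\Xi(Y)$ and positive on this ray, and let $v$ be the valuation given by the lowest degree. By \ref{rankone} its center is $Y$, and $v(\tau)<0$, resp.\ $v(\tau)\le0$. The elements of $K^B$ are $T$-invariant functions on $S$, so $v$ is trivial on $K^B$. It remains to prove that $v$ is $G$-invariant. Put
$$
d:=-\min\{v(\sigma):0\ne\sigma\in M_\tau\}\ge0 .
$$

Assume first that $d>0$. We claim that for $0\ne\phi\in\cO_{X,Y}$ and integers $a,b\ge1$,
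$$
a\,v(\phi)\ge bd\quad\Longleftrightarrow\quad
Y\not\subseteq\Sigma(\phi^a\sigma)\ \mbox{ for all }\sigma\in M_\tau^{\otimes b}.
$$
Multiplying $\phi$ by a unit changes neither side, so let $\phi\in\C[X_s]$. By \ref{adm}~(b) the tensors $\phi^a\sigma$ are logarithmic on $X_s\setminus Y$. If the inequality holds, then $v(\phi^a\sigma)\ge0$, and they are logarithmic on $X_s$ by \ref{rankone}~(b). If it fails, then $v(\phi^a\sigma)<0$ for some $\sigma$, and $\Sigma(\phi^a\sigma)$ contains the center $Y$ of $v$. This proves the claim. Its right hand side is unchanged if $\phi$ is replaced by $g\phi$ with $g\in G$. Hence $v(g\phi)=v(\phi)$.

Assume now that $d=0$. Then $\tau$ is an $m$-canonical form with $v(\tau)=0$, and it is logarithmic on $X_s$ by \ref{rankone}~(b). Take an equivariant resolution $(X',D')$ as in \ref{res}. Near the generic point of the center of $v$, the form $\tau$ is a section of $\cO_{X'}(m(K_{X'}+D'))$. The center must be a stratum of $D'$. Otherwise, at a general point of it, we could complete the equations of the components of $D'$ to local coordinates, with one of the additional coordinates $x_j$ vanishing on the center. Then $v(dx_j)>0$ would give $v(\tau)>0$.

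The strata of $D'$ are $G$-stable, so we may blow up the center and repeat the argument. By \cite[2.45]{KM}, after finitely many steps the center is a divisor. This divisor is $G$-stable, and so $v$ is invariant.
\end{proof}

\begin{cor}\label{generalcor}
Let $\mathcal Z$ be the set of non-trivial central valuations having a center on $X$.
\begin{enumerate}
\item[(a)] An admissible tensor $\tau$ is logarithmic on $X$ if and only if it is logarithmic on $X^*$ and $v(\tau)\ge0$ for all $v\in\mathcal Z$.
\item[(b)] Let $D$ be a stable reduced divisor containing the divisorial part of $X\setminus X^*$. Then $H^0(X,\cL^m_{X,D})$ is the sum of the components $H^0(X^*,\cL^m_{X,D})_{(\lambda)}$ with $\pair{v}{\lambda+m\kappa}\ge0$ for all $v\in\mathcal Z$. The same holds for $\cL^{2,m}_{X,D}$ with strict inequalities.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) is immediate from \ref{general}. Part (b) follows from \ref{general} and (\ref{eqcentral}), by the last paragraph of the proof of \ref{main}.
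\end{proof}

\begin{rem}
For a torus, weights decide for all tensors, by (\ref{eqtwist}). For other groups the valuations in (a) cannot be replaced by weights. Let $\GL_2$ act on the space of $2\times2$ matrices $g$ by left multiplication. All entries of $g^{-1}dg$ are invariant, and they are regular on $X^*=\GL_2$. The trace is logarithmic along $\{\det g=0\}$, but the entry $(g_{22}\,dg_{11}-g_{12}\,dg_{21})/\det g$ is not.
\end{rem}

\subsection{Arbitrary groups}

In this subsection $G$ is any connected algebraic group acting on a normal variety $X$.

\begin{defi}\label{slicedef}
A point $x\in X$ is {\em inert} if every one-parameter subgroup $\xi:\C^*\to G_x$ acts trivially on $N_x:=T_xX/T_x(Gx)$.

For any $x$ and any such $\xi$, choose a $\xi$-stable affine neighbourhood $X_1$ of $x$, see \cite{Su}. Choose homogeneous functions $z_1,\dots,z_d$ on $X_1$ that vanish at $x$ and restrict to local coordinates of $Gx$. After shrinking $X_1$, the matrix $(\zeta z_i)_{\zeta\in\fg,\,i}$ has rank $d$ everywhere. Let $S\subseteq X_1$ be the zero scheme of the $z_i$. The map $G\times S\to X$ is smooth, by the Jacobian criterion applied to the equations $z_i(g^{-1}y)=0$ in $G\times X$. Hence $S$ is normal, and after shrinking again it is irreducible. Moreover $T_xS\cong N_x$.

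We call $S$ a {\em slice}. It is {\em contracting} if the grading of $\C[S]$ given by $\xi$ is non-negative and non-trivial. An admissible $m$-canonical form $\eta$ induces the $m$-canonical form
$$
\eta_S:=\big(\eta/(dz_1\wedge\dots\wedge dz_d)^{\otimes m}\big)\big|_S ,
$$
which is admissible for the action of $\C^*$.
\end{defi}

\begin{thm}\label{slices}
An admissible $m$-canonical form $\eta$ is logarithmic (resp.\ $L^2$) on $X$ if and only if
\begin{enumerate}
\item[(a)] it is so near every inert point, and
\item[(b)] for every contracting slice $S$, all homogeneous components of $\eta_S$ have degree $\ge0$ (resp.\ $>0$).
\end{enumerate}
If the general orbit is closed in $X$, then {\rm (a)} alone is sufficient.
\end{thm}

\begin{proof}
We write $\Sigma$ for either $\Sigma$ or $\Sigma^2$. We first show that for every slice $S$ and every $g\in G$,
\begin{equation}\label{eqslice}
\Sigma((g\eta)_S)\subseteq\Sigma(\eta)\cap S,\quad\mbox{with equality for general } g.
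\end{equation}
Take an equivariant resolution $(X',\sum E_i)$ as in \ref{res} which is an isomorphism outside $\sum E_i$, and let $S':=S\times_XX'$. The map $G\times S'\to X'$ is smooth. Hence $S'\to S$ is a resolution, $\sum E_i$ cuts out an SNC divisor on $S'$, and the $dz_i$ are independent along $S'$.

Write ${\rm div}\,\eta=\sum a_iE_i+\Gamma$, where $\Gamma\ge0$ contains no $E_i$. The order of $(g\eta)_S$ along a component of $E_i\cap S'$ is at least $a_i$, with equality unless this component lies in $g\Gamma$. The preimage of $E_i\cap\Gamma$ in $G\times S'$ has codimension $\ge2$, so equality holds for general $g$. Now (\ref{eqslice}) follows from \ref{res}.

If $\Sigma(\eta)=\emptyset$, then (a) is clear and (b) follows from (\ref{eqslice}) and (\ref{eqtwist}).

Conversely, assume (a) and $\Sigma(\eta)\neq\emptyset$. Choose $x\in\Sigma(\eta)$ with $d=\dim Gx$ maximal. As $x$ is not inert, there is a slice $S$ at $x$ on which $\C^*$ acts non-trivially. Let $y\in\Sigma(\eta)\cap S$. Then $\dim Gy\le d$, and by the rank condition in \ref{slicedef} the set $Gy\cap S$ is finite. It contains the $\C^*$-orbit of $y$, so $y$ is a fixed point.

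By (\ref{eqslice}) we can now apply \ref{rankone} to $(g\eta)_S$ for general $g$. After inverting $\xi$ if necessary, $S$ is contracting, and (b) fails for the slice $g^{-1}S$. Moreover the fixed point set of $S$ equals $\Sigma(\eta)\cap S$. Hence the closure of every orbit in the open set $G\cdot S$ meets $\Sigma(\eta)$, and so the general orbit is not closed.
\end{proof}

\subsection{Log canonical, log terminal and rational singularities}

We return to the situation of \ref{affine}. For a stable reduced divisor $D$ put $\omega_A^{[m]}(kD):=H^0(V,\cO_V(mK_V+kD))$. Applying \ref{main} to highest weight vectors gives the following extension of \cite[2.15 (a), (b)]{FZ}.

\begin{cor}
If $\cL^m_{V,D}=\cO_V(mK_V+mD)$ on $V^*$, then
$$
L^m_{A,D}=\bigoplus_{\lambda+m\kappa\in C}\omega_A^{[m]}(mD)_{(\lambda)} .
$$
If $\cL^{2,m}_{V,D}=\cO_V(mK_V+(m-1)D)$ on $V^*$, then
$$
L^{2,m}_{A,D}=\bigoplus_{\lambda+m\kappa\in C^\circ}\omega_A^{[m]}((m-1)D)_{(\lambda)} .
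$$
Both hypotheses hold if $V^*$ is smooth and $D\cap V^*$ is an SNC divisor. \qed
\end{cor}

We abbreviate log canonical by lc and Kawamata log terminal by klt.

\begin{cor}\label{criteria}
\begin{enumerate}
\item[(a)] Let $\Delta\ge0$ be a stable $\Q$-divisor with $m(K_V+\Delta)$ Cartier. Then $(V,\Delta)$ is lc (resp.\ klt) if and only if it is so on $V^*$ and $\lambda+m\kappa$ lies in $C$ (resp.\ $C^\circ$) for every highest weight $\lambda$ of $H^0(V,\cO_V(m(K_V+\Delta)))$.
\item[(b)] Let $V$ be Cohen--Macaulay. Then $V$ has Du Bois (resp.\ rational) singularities if and only if $V^*$ does and $\lambda+\kappa$ lies in $C$ (resp.\ $C^\circ$) for every highest weight $\lambda$ of $\omega_A$.
\item[(c)] If the general orbit is closed, then each of the properties in {\rm (a)} and {\rm (b)} holds as soon as it holds at the inert points. Here $G$ need not be reductive.
\end{enumerate}
\end{cor}

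\begin{proof}
If $\eta$ generates $\cO_V(m(K_V+\Delta))$ at the center of $v_E$, then $v_E(\eta)/m$ is the log discrepancy of $E$. Hence $(V,\Delta)$ is lc (resp.\ klt) on an open set if and only if all global sections of this sheaf are logarithmic (resp.\ $L^2$) there.

A normal Cohen--Macaulay variety has rational singularities if and only if $\pi_*\omega_{V'}=\omega_V$ \cite[p.~50]{KKMS}. It has Du Bois singularities if and only if $\pi_*\omega_{V'}(E)=\omega_V$, where $E$ is the reduced exceptional divisor of a log resolution \cite{KSS}. By \ref{res} these conditions say that all sections of $\omega_V$ are $L^2$, resp.\ logarithmic. Now (a) and (b) follow from \ref{main}, and (c) from \ref{slices}.
\end{proof}

For isolated singularities, results related to (c) were obtained in \cite{FZ2} by means of rational curves. When the log canonical module is generated by an eigenform, one can read off the whole non-lc locus.

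\begin{cor}\label{facets}
In \ref{criteria} {\rm (a)}, assume that $\cO_V(m(K_V+\Delta))$ is generated by a $G$-eigenform $\eta$ of weight $m\chi$, and that $(V,\Delta)$ is lc on $V^*$. Then $(V,\Delta)$ is lc if and only if $\chi+\kappa\in C$.

More precisely, the irreducible components of the non-lc locus correspond bijectively to the facets $F$ of $C$ whose inner normal $\xi_F$ satisfies $\pair{\xi_F}{\chi+\kappa}<0$. The ideal of the component attached to $F$ is $\bigoplus_{\lambda\notin F}A_{(\lambda)}$. The same holds for `klt', with $C^\circ$ and $\pair{\xi_F}{\chi+\kappa}\le0$.
\end{cor}

\begin{proof}
The non-lc locus is $\Sigma(\eta)$. By \ref{general} and (\ref{eqcentral}), a component $Y$ is the center of a central valuation $v$ with $\pair{v}{\chi+\kappa}<0$. The ideal $\{v>0\}$ of $Y$ is $G$-stable. Its $B$-eigenvectors are those with weight outside the face $F:=C\cap v^\perp$. So the ideal has the stated form and $F$ is the moment cone of $Y$. As $\rk Y=\rk V-1$, this face is a facet.

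Conversely, let $F$ be a facet with $\pair{\xi_F}{\chi+\kappa}<0$, and let $f\in R$ have weight $\nu$ in the relative interior of $F$. A coroot of $P_u$ vanishing at $\nu$ would restrict to a positive multiple of $\xi_F$ on $\Xi$. This is impossible since $\chi+\kappa$ is regular. Hence $\nu$ is regular. The valuation $v_{\xi_F}$ is centered on $Z_f$ and negative on $\bar\eta$, so by \ref{chart} some component of $\Sigma(\eta)$ meets $V_f$. The facet of this component contains $\nu$ and therefore equals $F$.

For `klt' use $\Sigma^2(\eta)$ and weak inequalities.
\end{proof}

\begin{exa}
Let $G=\GL_k$ act on $\Hom(\C^k,\C^N)$ by $g.\phi=\phi\circ g^{-1}$. For a form $p$ of degree $d$ on $\C^N$ let
$$
V:=\{\phi: p\circ\phi=0\}.
$$
The coefficients of $p\circ\phi$ span the module $S^d\C^k$. Assume that they define $V$ as a normal complete intersection, and that the Fano scheme of $(k-1)$-planes on the projective hypersurface $\{p=0\}$ is smooth and non-empty. By a dimension count this holds, for instance, if $k=2$, $N\ge d+3$ and $p$ is general.

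The orbit closure of a map of rank $j$ is $\Hom(\C^k,\C^j)$, whose highest weights are the partitions with at most $j$ parts. Hence $V^*$ consists of the injective maps in $V$ and is smooth. Moreover
$$
C=\{\lambda_1\ge\dots\ge\lambda_k\ge0\},\qquad \kappa=(k-1,k-3,\dots,1-k).
$$
By adjunction $\chi=(N-b,\dots,N-b)$ with $b=\binom{d+k-1}{k}$. Thus $V$ is lc if and only if $N\ge b+k-1$, and it is klt if and only if $N\ge b+k$. For $k=2$, $d=4$ and $N=10$ we have $\chi=0\in C$, and yet $V$ is not lc. So the shift by $\kappa$ cannot be omitted.
\end{exa}

\end{document}
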